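# Exact Value of the 0-1 Test for a Strange Nonchaotic Attractor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the asymptotic growth rate of the 0-1 test is exactly $K=1/2$ for the strange nonchaotic attractor (SNA) of Grebogi, Ott, Pelikan and Yorke. This holds for almost every forcing frequency, every coupling above the birth of the SNA, and almost every value of the test parameter $c$. For quadratic irrational frequencies, including the golden mean, the growth rate depends neither on the coupling nor, almost everywhere, on $c$. We also show that the amplitude of the same signal gives growth rate zero, although it too moves on an SNA.

**The 0-1 test turns a time series into a planar walk and measures how fast the walk spreads. The mean square displacement stays bounded for smooth quasiperiodic motion and grows linearly for chaos. Simulations have suggested that SNAs lie in between, but a finite record cannot separate an intermediate exponent from a long transient. Here we determine the limit for the original model of an SNA. The displacement grows like the square root of time, and the growth comes from the quasiperiodic changes of sign of the signal.**

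## I. INTRODUCTION

Recognizing the type of an attractor from a scalar time series is a basic task of nonlinear dynamics. The 0-1 test [1] does this with a single number $K$. Gottwald and Melbourne [2] proved that, for almost every $c$, one has $K=0$ for smooth quasiperiodic motion and $K=1$ for sufficiently chaotic motion.

SNAs [3] belong to neither class. Their existence in the model considered here was proved by Keller [4]. Pikovsky and Feudel [5] found numerical evidence of singular continuous spectra on SNAs, and Feudel, Pikovsky and Politi [6] studied the correlations by renormalizing the sign of the signal. Dawes and Freeland [7] used the 0-1 test to detect the birth of an SNA numerically. Gopal, Venkatesan and Lakshmanan [8] then reported values $0<K<1$ for SNAs in three systems, with a specially selected $c$. We know of no earlier proof of an intermediate value for an SNA. In the present work we give one, and we compute the value.

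The closest rigorous work concerns interval exchanges. Their exponential sums are governed by the twisted cocycle of Bufetov and Solomyak [9] and Forni [10]. Rajabzadeh and Safaee proved that its top exponent is positive in genus greater than one [11], and found its invariant forms [12]. These results neither give the exact exponent nor cover the signal of an SNA, which is discontinuous almost everywhere.

We compute the exponent by the Hodge norm method of Kontsevich, Zorich and Forni [13]. The answer, $1/4$, coincides with the contribution of two simple zeros to the Eskin–Kontsevich–Zorich formula [14], which was also the tool of Ref. [11]. The tower estimates and the invariant Hölder functional adapt constructions of Zorich and Bufetov [15]. The remaining difficulty is that a given signal could miss the growing mode on a set of $c$ of positive measure. We exclude this by using the narrow dips of the attractor.

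The paper is arranged as follows. Sec. II states the result. Sec. III treats the changes of sign, Sec. IV passes to the attractor, and Sec. V concludes. Appendix A computes the exponent, and Appendix B converts it into estimates for sums. Appendix C analyzes the dips, and Appendix D proves that the growing mode is excited.

## II. THE 0-1 TEST FOR A QUASIPERIODICALLY FORCED MAP

### A. Translation variables and growth rate

We consider the map of Ref. [3],
$$x_{n+1}=2\sigma\tanh(x_n)\cos(2\pi\theta_n),\qquad \theta_{n+1}=\theta_n+\omega \pmod 1, \tag{1}$$
with $\omega$ irrational and $\sigma>1$. The translation variables are $p(n)+iq(n)=\sum_{j=1}^n x_je^{ijc}$. Their mean square displacement and its growth rate are
$$D_c(n)=\lim_{N\to\infty}\frac1N\sum_{j=1}^N\Big|\sum_{k=j+1}^{j+n}x_ke^{ikc}\Big|^2,\qquad K=\lim_{n\to\infty}\frac{\log D_c(n)}{\log n}. \tag{2}$$
This is the definition of Ref. [2]. We show below that $D_c(n)$ takes the same value for almost every $\theta_0$ and every $x_0\ne0$. The bounded term subtracted from $D_c(n)$ in Ref. [8] does not affect a positive $K$.

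### B. Main result

**Theorem.** *(i) For Lebesgue almost every $\omega$, every $\sigma>1$ and Lebesgue almost every $c$, the limit $K$ exists and*
$$K=\tfrac12 .$$
*(ii) Let $\omega$ be a quadratic irrational. There is a number $\lambda=\lambda(\omega)\ge0$ such that, for every $\sigma>1$ and almost every $c$, $\limsup_n\log D_c(n)/\log n=2\lambda$. If $\lambda>0$, the limit exists.*

### C. Notation

By the symmetry $\theta\to-\theta$ we may take $0<\omega<1/2$. We shift $\theta$ by $1/4$, so that the cosine becomes a sine. Put $g(\theta)=2\sigma|\sin2\pi\theta|$. Let $s(\theta)$ be $+1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$, and let $d(\theta)$ be the distance from $\theta$ to $\frac12\mathbb Z$. Define
$$(Lf)(\theta)=e^{ic}s(\theta)f(\theta+\omega),\qquad S_nf=\sum_{j=0}^{n-1}L^jf .$$
The operator $L$ is unitary on $L^2$. We write $\|f\|_{BV}=\sup|f|+\operatorname{Var}f$, and $\|t\|$ for the distance from a real $t$ to $\mathbb Z$. The letter $C$ denotes positive constants.

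Let $\alpha=2\omega$ and $\beta=\min(\alpha,1-\alpha)/\max(\alpha,1-\alpha)=[0;a_1,a_2,\dots]$. Apart from the first ones, $\alpha$ and $\beta$ have the same partial quotients. We assume that, for some $\gamma_0>0$,
$$d(j\omega)\ge\gamma_0j^{-2}\quad(j\ge1),\qquad \lim_{\gamma\to0}\ \limsup_{m\to\infty}\frac1m\sum_{i\le m}\log^+(\gamma a_i)=0. \tag{3}$$
These conditions hold for quadratic irrationals. They hold for almost every $\omega$ by the Borel–Cantelli lemma and the ergodic theorem for the Gauss map. They imply $\log a_m=o(m)$.

## III. GROWTH PRODUCED BY THE CHANGES OF SIGN

### A. Renormalization

Identify $f$ with $F(u)=(f(u/2),f((u+1)/2))\in\mathbb C^2$, $0\le u<1$. Then
$$LF(u)=\begin{cases}A\,F(u+\alpha),&u<1-\alpha,\\ B\,F(u+\alpha-1),&u\ge1-\alpha,\end{cases}$$
where $A=e^{ic}Z$, $B=e^{ic}ZX$, $Z=\operatorname{diag}(1,-1)$, and $X$ exchanges the two coordinates.

More generally, let $(A,B)$ be any anticommuting pair of unitary $2\times2$ matrices. Their squares are scalars. Diagonalizing $A$ shows that the pair is determined, up to unitary conjugation, by
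$$\chi=(-A^2,-B^2)\in\mathbb T^2 .$$

Take the first return map of the rotation to the longer of the two intervals. The return words are $(A,AB)$ if the first interval is longer, and $(BA,B)$ otherwise. Repeating this and grouping equal steps gives the words
$$W_{m+1}=W_m^{a_{m+1}}W_{m-1},$$
where $W_0$ is the letter of the longer interval and $W_{-1}$ is the other letter. We also write $W_m$ for the matrix product, and $h_m$ for the length of the word. Each pair $(W_m,W_{m-1})$ anticommutes.

At level $m$, the interval $[0,1)$ is partitioned into the floors of two towers, of heights $h_m$ and $h_{m-1}$. The endpoints of the floors are the points $-j\alpha$, $0\le j<h_m+h_{m-1}$. If $F$ is constant on floors, its sums over the two towers form a vector $(F_1,F_2)\in\mathbb C^4$. With $a=a_{m+1}$, the sums at the next level are
$$\Gamma_{m,m+1}(F_1,F_2)=\big((1+W_m+\dots+W_m^{a-1})F_1+W_m^aF_2,\ F_1\big).$$
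Let $\Gamma_{k,m}$ be the product of these maps from level $k$ to level $m$. Define
$$V(A,B)=\{F_1+AF_2=F_2+BF_1\},\qquad Q(F,F')=\tfrac i2\big(\langle F_1,AF_2'\rangle-\langle F_2,BF_1'\rangle\big),$$
and write $V_m$, $Q_m$ for these objects at the pair $(W_m,W_{m-1})$.

On a coboundary $((1-A)v,(1-B)v)$, the expression $F_1+AF_2-F_2-BF_1$ equals $2BAv$. Hence $V$ is two-dimensional, the coboundaries complement it, and the projection $\mathrm{pr}$ onto $V$ along them is uniformly bounded.

The map $\Gamma_{m,m+1}$ consists of $a$ moves $(A,B;F_1,F_2)\mapsto(A,AB;F_1,F_1+AF_2)$ and one exchange of the two entries. It therefore sends $V_m$ to $V_{m+1}$, and it sends the coboundary of $v$ to the coboundary of $v$.

### B. The exponent and its consequences

**Proposition 1.** *The form $Q$ is Hermitian of signature $(1,1)$ on $V$, and $\Gamma_{m,m+1}$ carries $Q_m$ to $-Q_{m+1}$. For almost every $(\beta,\chi)$, the space $V_0$ has a basis $v^+,v^-$ with*
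$$|\Gamma_{0,m}v^\pm|=h_m^{\pm\lambda+o(1)},\qquad\lambda=\tfrac14 .$$
*For quadratic $\beta$ the same holds for almost every $\chi$, with some $\lambda\ge0$ depending only on $\beta$.*

From now on $\lambda$ denotes this exponent, and $\omega$ is either typical or quadratic.

**Proposition 2.** *For almost every $c$ the following hold.*

*(a) For every $\varepsilon>0$, $\ \sup|S_nf|\le C_\varepsilon n^{\lambda+\varepsilon}\|f\|_{BV}$.*

*(b) If $\lambda>0$, there is a nonzero functional $\mathcal D(f)=\int f\,d\Psi$ on $BV$ with $\mathcal D(Lf)=\mathcal D(f)$. The function $\Psi$ is Hölder continuous with every exponent $\nu<\lambda$.*

The proofs are given in Appendices A and B. Comparing $\Psi$ with its moving average over a length $h\le1$, and integrating by parts, we obtain
$$|\mathcal D(f)|\le C\big(h^{\nu-1}\|f\|_1+h^\nu\operatorname{Var}f\big). \tag{4}$$

## IV. APPLICATION TO THE STRANGE NONCHAOTIC ATTRACTOR

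### A. The invariant graph

The amplitude $r_n=|x_n|$ obeys $r_{n+1}=g(\theta_n)\tanh r_n$. Let $\varphi_0=2\sigma$ and $\varphi_{M+1}(\theta+\omega)=g(\theta)\tanh\varphi_M(\theta)$. These functions decrease to a limit $\varphi$. Keller [4] proved that, for $\sigma>1$, $\varphi$ is positive almost everywhere, vanishes on a dense set, and has a negative Lyapunov exponent.

Put $\kappa=\frac12\log\sigma$ and $G_n(\theta)=\prod_{j=0}^{n-1}g(\theta+j\omega)$.

**Lemma 3.** *(a) $G_n(\theta)\ge C^{-1}e^{\kappa n}\min_{0\le j<n}d(\theta+j\omega)$.*

*(b) Let $r_{j+1}=e^{\ell_j}\tanh r_j$, where the $\ell_j\le\log2\sigma$ are independent variables. For $k<j$ put $w_{k,j}=\partial r_j/\partial\ell_k$ and $P_{k,j}=r_{k+1}\exp(\ell_{k+1}+\dots+\ell_{j-1})$. Then*
$$0<w_{k,j}\le\min(P_{k,j},4\sigma^2/P_{k,j}),\qquad |\partial w_{k,j}/\partial\ell_{k'}|\le C\min(w_{k,j},w_{k',j}).$$

*(c) For $M\ge1$, $\operatorname{Var}\varphi_M\le CM^2$ and $\|\varphi-\varphi_M\|_1\le Ce^{-\kappa M/2}$.*

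*Proof.* (a) The mean of $\log g$ is $\log\sigma$. By unique ergodicity, the $n$-term sums of $\log\max(g,\varepsilon)$ are at least $\frac34n\log\sigma-C_\varepsilon$. By (3), visits to $\{g<t\}$ are at least $t^{-1/2}/C$ steps apart. Thus, apart from the smallest factor, at most $Cn\sqrt t$ factors are below $t$. Removing the truncation from these factors costs at most $\int_0^\varepsilon Cn\sqrt t\,dt/t$, which is below $\frac14n\log\sigma$ for small $\varepsilon$. The smallest factor supplies the minimum in (a).

(b) Let $\rho(r)=2r/\sinh2r=(\tanh r/r)(r/\sinh r)^2$. Then
$$w_{k,j}=r_j\prod_{k<i<j}\rho(r_i),\qquad r_j=P_{k,j}\prod_{k<i<j}\frac{\tanh r_i}{r_i}. \tag{5}$$
Since $\rho(r)\le\tanh r/r\le1$, we get $w_{k,j}\le P_{k,j}$ and $w_{k,j}\le r_j^2/P_{k,j}$.

For $i>k'$ put $R_i=\partial\log r_i/\partial\ell_{k'}=\prod_{k'<l<i}\rho(r_l)$. We have $|r\rho'/\rho|\le C(1-\rho)$ on $(0,2\sigma]$. Also $\sum_i(1-\rho(r_i))R_i\le1$, because the sum telescopes. Hence $|\partial\log w_{k,j}/\partial\ell_{k'}|\le C$. Symmetry of second derivatives gives the minimum.

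(c) The function $\varphi_M$ is Lipschitz. With $d_k=d(\theta+k\omega)$, part (b) gives
$$|\varphi_M'|\le C\sum_{-M\le k<0}\min\big(d_k^{-1},(2\sigma)^M\big).$$
Each term has integral $O(M)$, which bounds the variation.

By (b), the derivative of the amplitude after $n$ steps with respect to its initial value $r$ is at most $4\sigma^2/(r^2G_n)$. So orbits starting at $r\le r'$ differ after $n$ steps by at most $4\sigma^2/(rG_n)$. In particular
$$0\le\varphi_M(\theta)-\varphi_{M+1}(\theta)\le C\min\big(1,\,1/G_{M+1}(\theta-(M+1)\omega)\big).$$
By (a), the integral of this is $O(M^2e^{-\kappa M})$. Summing over $M$ proves (c). ∎

The last argument also shows that $|x_n|-\varphi(\theta_n)\to0$ for almost every $\theta_0$ and every $x_0\neq0$. The sign of $x_n$ is multiplied by $s(\theta_n)$ at each step. The ergodic theorem for the rotation therefore gives
$$D_c(n)=\|S_n\varphi\|_2^2 .$$

### B. Proof of the Theorem

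Take $M=\lceil C\log n\rceil$ with $C$ large. Then $n\|\varphi-\varphi_M\|_2\to0$, and Proposition 2(a) gives
$$D_c(n)\le n^{2\lambda+o(1)}\quad\text{for almost every }c. \tag{6}$$
If $\lambda=0$ this proves the assertion, because $\|S_n\varphi\|_2+\|S_{n+1}\varphi\|_2\ge\|\varphi\|_2>0$.

Suppose now that $\lambda>0$. For $P\in BV$, apply (4) to $(\varphi_M-\varphi_{M+1})P$ with $h=e^{-\kappa M/2}$. This shows that $\mathcal D(\varphi P):=\lim_M\mathcal D(\varphi_MP)$ exists, and that
$$|\mathcal D(\varphi P)-\mathcal D(\varphi_MP)|\le Ce^{-\nu\kappa M/4}\|P\|_{BV}. \tag{7}$$
Let $E$ be the set of $c$ (mod $2\pi$) with $\liminf_n\log D_c(n)/\log n<2\lambda$. Write $e_k(\theta)=e^{2\pi ik\theta}$.

**Lemma 4.** *Suppose Proposition 2 holds at $c$. If $c+2\pi k\omega\in E$, then $\mathcal D(\varphi e_k)=0$.*

*Proof.* Assume $\mathcal D(\varphi e_k)\ne0$. Let $f=\varphi_Me_k$, with $M$ as above.

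The variation of $S_nf$ comes from the $n$ translates of $f$ and from at most $2n$ changes of sign. Each change of sign produces a jump equal to twice a shorter sum. Proposition 2(a) therefore gives $\operatorname{Var}S_nf\le Cn^{1+\lambda+\varepsilon}$.

Apply (4) to $n\mathcal D(f)=\mathcal D(S_nf)$, with $\nu=\lambda-\varepsilon$ and $h=n^{-1-3\varepsilon/\nu}$. The variation term is $O(n^{1-\varepsilon})$. Hence $\|S_nf\|_1\ge C^{-1}n^{\nu-3\varepsilon/\nu}$ for all large $n$.

Since $\varepsilon$ is arbitrary and $\|S_n(\varphi e_k)\|_2^2=D_{c+2\pi k\omega}(n)$, we conclude that $c+2\pi k\omega\notin E$. ∎

**Proposition 5.** *The set $E$ has measure zero.*

This is proved in Appendices C and D. Together with (6) it gives $K=2\lambda$ for almost every $c$, and the Theorem follows. ∎

### C. The amplitude as observable

**Proposition 6.** *Assume (3), and replace $x_k$ by $|x_k|$ in (2). Then, for almost every $c$, $D_c(n)=O(n^{\varepsilon})$ for every $\varepsilon>0$.*

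*Proof.* Lemma 3(c) gives $|\hat\varphi(k)|\le C|k|^{-1}\log^2|k|$ for $|k|\ge2$. With $t_k=c/2+\pi k\omega$,
$$D_c(n)=\sum_k|\hat\varphi(k)|^2\frac{\sin^2nt_k}{\sin^2t_k}\le n^{2\varepsilon}\sum_k\frac{|\hat\varphi(k)|^2}{|\sin t_k|^{2-2\varepsilon}} .$$
Raise the last series to the power $1/(2-\varepsilon)<1$, use subadditivity, and integrate over $c$. The result is finite, so the series converges for almost every $c$. ∎

## V. CONCLUSION

We have shown that the 0-1 test has the exact value $K=1/2$ on the SNA of the map (1), for typical forcing frequencies. This establishes, in one model, the intermediate regime reported in Ref. [8], and it needs no special choice of $c$. The value does not change with the coupling. Proposition 6 shows that strangeness alone does not force an intermediate value, since $|x_n|$ is itself an orbit of a map with an SNA.

Our results do not cover three points. We have not evaluated $\lambda$ at the golden mean, or shown that it is positive there. We have not treated the three systems simulated in Ref. [8]. Finally, the Theorem concerns the growth rate (2), and not the correlation coefficient between $n$ and the displacement that is often computed in its place. An exact square root law would give that coefficient the value $2\sqrt6/5\approx0.98$.

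## Appendix A: The exponent of the renormalization

We prove Proposition 1.

**1. Twisted holomorphic forms.** For $\tau$ with $y=\operatorname{Im}\tau>0$, let $\Pi$ be the parallelogram with vertices $0,1,1+\tau,\tau$. Call a $\mathbb C^2$-valued function $f$ *admissible* if it is square integrable on $\Pi$, holomorphic on $\Pi$ except at the vertices, and satisfies $f(z+1)=Af(z)$ on the left edge and $f(z+\tau)=Bf(z)$ on the bottom edge.

Let $\vartheta(z)$ be the odd Jacobi theta function. It vanishes simply on $\mathbb Z+\tau\mathbb Z$, and
$$\vartheta(z+1)=-\vartheta(z),\qquad\vartheta(z+\tau)=-e^{-\pi i(\tau+2z)}\vartheta(z).$$
For $a,b\in[0,1)$ and the standard basis $\mathbf e_0,\mathbf e_1$ of $\mathbb C^2$, put
$$\Theta(z)=\sum_{n\in\mathbb Z}\exp\Big(\pi i\big[\tfrac12\tau(n+a)^2+(n+a)z+bn\big]\Big)\,\mathbf e_{n\bmod2}.$$
Then
$$\Theta(z+1)=e^{\pi ia}Z\Theta(z),\qquad \Theta(z+\tau)=e^{-\pi i(\tau/2+z+b)}X\Theta(z).$$
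Choose a branch of $\sqrt\vartheta$ on $\Pi$ minus its vertices, continuously in $\tau$. Then $f=\Theta/\sqrt\vartheta$ is admissible for $A=\pm ie^{\pi ia}Z$ and $B=\pm ie^{-\pi ib}X$, with fixed signs. This pair has $\chi=(e^{2\pi ia},e^{-2\pi ib})$, so every $\chi$ occurs.

The admissible function is unique up to a scalar. Indeed, its product with $\sqrt\vartheta$ extends to the plane by the two functional equations of $\Theta$. The singularities are removable by square integrability, and the equations determine all Fourier coefficients from one of them.

Let $F^+(\tau)=\big(\int_0^1f\,dz,\int_0^\tau f\,dz\big)$. This vector is holomorphic in $\tau$. Integrating from $0$ to $1+\tau$ along the two sides of $\Pi$ shows that $F^+\in V$. In the same way, the conjugate of the admissible form for $(\bar A,\bar B)$ gives a vector $F^-\in V$.

Let $dU$ and $dU'$ be any two of these forms, with period vectors $F$ and $F'$. Stokes' theorem and the edge relations give
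$$\frac i2\int_\Pi\sum_{l=0,1} dU_l\wedge\overline{dU'_l}=\frac i2\oint_{\partial\Pi}\langle U,dU'\rangle=Q(F,F').$$
Thus $Q(F^+,F^+)=\int_\Pi|f|^2>0$, $Q(F^-,F^-)<0$, and the mixed terms vanish. So $Q$ is Hermitian of signature $(1,1)$.

Reversing the sign of $Q$ on the line of $F^-(\tau)$ defines the Hodge norm $\|\cdot\|_\tau$ on $V$. The positive lines of $V$ form a hyperbolic plane. The distance $\varrho(\tau)$ between the lines of $F^+(\tau)$ and $F^+(i)$ is given by
$$\cosh^2\frac{\varrho(\tau)}2=\frac{|Q(F^+(\tau),F^+(i))|^2}{Q(F^+(\tau),F^+(\tau))\,Q(F^+(i),F^+(i))}. \tag{A1}$$
The identity map from $\|\cdot\|_i$ to $\|\cdot\|_\tau$ has norm $e^{\varrho/2}$. By the Schwarz–Pick lemma, $\varrho$ is 1-Lipschitz for the hyperbolic metric.

**2. Relation to the renormalization.** Cut $\Pi$ along the diagonal from $0$ to $1+\tau$. Translate one triangle by $1$, or the other by $\tau$, and continue $f$ by the edge relation. This gives the moves
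$$(A,B,\tau)\mapsto(A,AB,\tau+1),\qquad (A,B,\tau)\mapsto\big(BA,B,\tau/(1+\tau)\big), \tag{A2}$$
after a rescaling of $z$ in the second case. The periods transform exactly as the tower sums do, and the integrals over $\Pi$ do not change. The moves therefore preserve $Q$ and the Hodge norm. Exchanging the two entries changes the sign of $Q$. This proves the first sentence of Proposition 1.

Start from $(A,B)=(W_0,W_{-1})$, and let $p_m/q_m$ be the convergents of $\beta$. At level $m$ the sides of the parallelogram are $q_m+p_m\tau$ and $q_{m-1}+p_{m-1}\tau$. They form a square at a point $\tau_m\in SL_2(\mathbb Z)i$ with
$$\operatorname{Im}\tau_m=(p_m^2+p_{m-1}^2)^{-1},\qquad|\tau_m+1/\beta|\le2p_m^{-2}.$$
So $\tau_m$ stays within bounded distance of the geodesic ray from $i$ to $-1/\beta$, at distance $2\log h_m+O(1)$ from $i$.

For a square, the Hodge norm is uniformly equivalent to the Euclidean norm, because the set of anticommuting unitary pairs is compact. Consequently
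$$\log\|\Gamma_{0,m}|_{V_0}\|=\tfrac12\varrho(\tau_m)+O(1). \tag{A3}$$

The parameters evolve by $(\beta,\chi_1,\chi_2)\mapsto(\{1/\beta\},\chi_1^{a_1}\chi_2,\chi_1)$. This map preserves the product of the Gauss and Haar measures, and it is ergodic. To see this, expand a bounded invariant function in $\chi$. Its Fourier coefficient of index $k\ne0$ at $\beta$ equals a coefficient at the $m$th iterate of $\beta$ whose index has norm at least $|k_1p_m-k_2q_m|$. This norm tends to infinity, so square summability forces the coefficient to vanish. Ergodicity of the Gauss map completes the argument.

For quadratic $\beta$, one period of the continued fraction acts on $\chi$ as a hyperbolic toral automorphism, which is also ergodic.

In both cases Oseledets' theorem applies, since $\|\Gamma_{m,m+1}^{\pm1}\|\le C(a_{m+1}+1)$, and $m^{-1}\log h_m$ converges to a positive constant. The two exponents are opposite because $Q$ is preserved up to sign. We obtain the basis $v^\pm$ with a constant $\lambda\ge0$. It remains to evaluate $\lambda$ for typical $\beta$.

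For almost every $\beta$, the gaps between the $\tau_m$ are $o(\log h_m)$. Integer translations of $\tau$ reduce every irrational endpoint to one of the form $-1/\beta$. Hence, by (A3), for almost every $\chi$ and almost every ray $\tau(R)$ issuing from $i$ at unit speed,
$$\varrho(\tau(R))/R\to\lambda,\qquad\operatorname{dist}(\tau(R),SL_2(\mathbb Z)i)/R\to0. \tag{A4}$$
Both ratios lie in $[0,1]$.

**3. The averaged Hodge norm.** Write $z=x+t\tau$ with $x,t$ real, and let $\langle\cdot\rangle_\Pi$ denote the mean over $\Pi$. The function $v=y^{1/4}|\vartheta(z)|e^{-\pi yt^2}$ on the torus is invariant under modular changes of basis, since $\vartheta$ has weight $1/2$. Parseval's identity gives
$$\langle|f|^2v\rangle_\Pi=y^{1/4}\int_{\mathbb R}e^{-\pi yt^2}dt=y^{-1/4}.$$
Therefore
$$I(\tau,\chi):=y^{1/4}\langle|f|^2\rangle_\Pi=\langle|f|^2\rangle_\Pi\big/\langle|f|^2v\rangle_\Pi .$$
The last expression does not depend on the normalization of $f$. By uniqueness of $f$, it is invariant under the moves (A2). These moves generate $SL_2(\mathbb Z)$ and preserve Haar measure in $\chi$. With Dedekind's function $\eta$, it follows that
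$$k(\tau)=\int\log I(\tau,\chi)\,d\chi+\tfrac12\log\big(y|\eta(\tau)|^4\big)$$
is invariant under $SL_2(\mathbb Z)$.

We estimate $k$ for $y\ge\sqrt3/2$, using the coordinates $|t|\le\frac12$. The product formula for $\vartheta$ and the dominant term of $\Theta$ give
$$|\vartheta(z)|\asymp e^{\pi y(|t|-1/4)}\min(1,\operatorname{dist}(z,\mathbb Z)),\qquad|\Theta(z)|^2\asymp e^{\pi y(t^2-\|t+a\|^2)} .$$
Hence
$$|f|^2\asymp\frac{\exp\big(\pi y[(\frac12-|t|)^2-\|t+a\|^2]\big)}{\min(1,\operatorname{dist}(z,\mathbb Z))}.$$
Since $\|t+a\|\ge\max(0,\|a\|-|t|)$, the bracket has its maximum $\frac14-\|a\|^2$ at $t=0$. The bracket is also Lipschitz in $t$. So
$$\log I=\pi y\big(\tfrac14-\|a\|^2\big)+O(\log(2+y)).$$
The mean of $\frac14-\|a\|^2$ is $\frac16$, while $\frac12\log|\eta|^4=-\pi y/6+O(1)$. The terms linear in $y$ cancel, and by invariance
$$|k(\tau)|\le C\big(1+\operatorname{dist}(\tau,SL_2(\mathbb Z)i)\big)\quad\text{for all }\tau. \tag{A5}$$
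Since $Q(F^+,F^+)=y^{3/4}I$, we have
$$\int\log Q(F^+,F^+)\,d\chi=\tfrac14\log y-2\log|\eta(\tau)|+k(\tau). \tag{A6}$$

Now take the logarithm of (A1), and average it over $\chi$ and over the hyperbolic circle of radius $R$ about $i$. The numerator is the squared modulus of a nonvanishing holomorphic function. Its logarithm is harmonic, as is $\log|\eta|$, so these terms have constant means. The mean of $\log y$ is $-2\log\cosh(R/2)$. The mean of $k$ is $o(R)$, by (A4), (A5) and dominated convergence.

By (A6), the mean of $\varrho$ is therefore $R/4+o(R)$. By (A4) it is $\lambda R+o(R)$. Hence $\lambda=1/4$. ∎

## Appendix B: Twisted sums and the invariant functional

We prove Proposition 2.

Conjugating $L$ by multiplication with $e^{itu}$ replaces $(A,B)$ by $(e^{it\alpha}A,e^{it(\alpha-1)}B)$, and it does not affect the assertions. The resulting map $(c,t)\mapsto\chi$ is a covering of $\mathbb T^2$. By Fubini's theorem, for almost every $c$ we can choose $t$ so that Proposition 1 applies.

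Put $v_m^\pm=\Gamma_{0,m}v^\pm$. The area spanned by these two vectors is bounded below, because $Q$ is preserved up to sign. Expanding in this basis, and recalling that coboundaries stay bounded, we find for $k\le m$
$$\|\Gamma_{k,m}\|\le C\big(1+|v_k^-||v_m^+|+|v_k^+||v_m^-|\big)\le C_\varepsilon h_m^{\lambda+\varepsilon}.$$

*(a)* The floors of a tower are disjoint, and the matrix weights are unitary and constant on floors. So the sum of $F$ over a tower oscillates by at most $\operatorname{Var}F$ on its base. Choose one point in each base, and let $f_m\in\mathbb C^4$ be the two sums at these points. Then
$$|f_{m+1}-\Gamma_{m,m+1}f_m|\le C(a_{m+1}+1)\operatorname{Var}F .$$
Iterating, and using $a_m=h_m^{o(1)}$ and $m=O(\log h_m)$, we get $|f_m|\le C_\varepsilon h_m^{\lambda+\varepsilon}\|F\|_{BV}$.

An orbit segment of length $n$ splits into maximal complete passages through towers. At level $m$ there are at most $2(a_{m+1}+1)$ of them, and only levels with $h_{m-1}\le n$ occur. Summing over the levels proves (a).

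*(b)* Let $F$ be a step function whose jumps lie at points $-j\alpha$, $j\ge0$. For large $m$ it is constant on the floors of level $m$. Define
$$\mathcal D(F)=(-1)^mQ_m(\mathrm{pr}\,f_m,\,v_m^-).$$
By Proposition 1 this does not depend on $m$. It is a nonzero functional, since $Q$ is nondegenerate.

On a unit vector times the indicator of one floor of level $m$, we have $|\mathcal D|\le C_\varepsilon h_m^{-\lambda+\varepsilon}$. An interval of length $h$ with endpoints of the above form is a union of maximal floors, at most $2(a_m+1)$ at each level $m\ge1$. The floors of level $m$ have length at least $1/(2h_{m+1})$, so only levels with $h_{m+1}\ge1/(2h)$ occur. Summation gives the bound $C_\nu h^\nu$ for every $\nu<\lambda$. Hence $\mathcal D$ is integration against a Hölder function $\Psi$.

The operator $L$ preserves this class of step functions. The tower sums of $LF-F$ telescope, so they are bounded by $2\sup|F|$. Since $v_m^-\to0$, we get $\mathcal D(LF-F)=0$. The identity extends to $BV$ by (4). ∎

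## Appendix C: The dips of the attractor

Throughout, $T$ is a large integer and $\delta=e^{-T}$. Put $\pi_n=\sum_{l=1}^{n-1}\log g(l\omega)$, and let $n(T)$ be the least $n$ with $\pi_n\ge T$. By Lemma 3(a) and (3), $n(T)\le CT$.

Given $0<\gamma\le\gamma_0/4$, call $T$ *good* if
$$d(j\omega)\ge\gamma\delta(1+j\delta)^{-2}\quad\text{for all }j\ge1, \tag{C1}$$
$$d((n(T)+i)\omega)\ge\gamma(1+|i|)^{-4}\quad\text{for all }i>-n(T). \tag{C2}$$

**Lemma 7.** *The upper density of the $T$ that are not good tends to zero with $\gamma$.*

*Proof.* If (C1) fails, it fails at a convergent denominator $q$ of $\alpha$. Let $a$ be the next partial quotient, so that $d(q\omega)\ge1/(2(a+2)q)$. Failure requires $(1+q\delta)^2/(q\delta)<2\gamma(a+2)$. This holds for at most $3\log^+(2\gamma(a+2))$ integers $T$, all within $\log(2\gamma(a+2))$ of $\log q$. Only the first $O(T_0)$ convergents affect the range $T\le T_0$. The second condition in (3) now gives the claim for (C1).

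For $i\ge n(T)$, condition (C2) follows from (3). Also by (3), the number of $j\le2N$ with $d(j\omega)<t$ is at most $CN\sqrt t$. Summing over $i$, at most $CN\sqrt\gamma$ indices $n\le N$ violate (C2). Each $n$ equals $n(T)$ for at most $1+\log2\sigma$ integers $T$. ∎

From now on $\gamma$ is fixed, and constants may depend on it. For good $T$, Lemma 3(a) and (C2) give
$$|\pi_j-T|\ge\tfrac12\kappa|j-n(T)|-C\quad(j\ge1). \tag{C3}$$

Let $M=\lceil C_1T\rceil$. We take $C_1$ so large that $n(2T)\le M$, $\|\varphi-\varphi_M\|_2\le\delta^{10}$, and the exponential in (7), with $\nu=\lambda/2$, is at most $\delta^{10}$. For a smooth function $\zeta$ define
$$Y_\zeta=\sum_{j\in\mathbb Z}\zeta(j\delta)L^j\varphi_M .$$
Write $d_k=d(\theta+k\omega)$. Let $w_{k,j}(\theta)$ be the derivative of $\varphi_M(\theta+j\omega)$ with respect to $\ell_k=\log g(\theta+k\omega)$, for $j-M\le k<j$.

Let $\Sigma$ be the set of $\theta$ at which $d_k=0$ for some $|k|\le2/\delta$. By (C1) its points are at least $\delta/C$ apart. Put $\Delta(\theta)=\min(\delta,\operatorname{dist}(\theta,\Sigma))$.

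Fix a smooth $\zeta_0\ge0$, supported in $[-1,1]$ and equal to $1$ near $0$. Fix $c_1>0$ such that $(0,2c_1\delta)$ does not meet $\Sigma$. For an integer $T_1$ with $e^{-T_1}<c_1$, put $\theta'=e^{-T_1}\delta$ and $\theta''=c_1\delta$, and define
$$H_T(c)=\sum_{j=1}^Me^{ijc}\,s(\theta')\cdots s(\theta'+(j-1)\omega)\,w_{0,j}(\theta').$$

**Lemma 8.** *Let $T$ and $T+T_1$ be good, with $T$ sufficiently large in terms of $T_1$.*

*(a) If $\operatorname{supp}\zeta\subset[-1,1]$, then $|Y_\zeta''|\le C\sup|\zeta|\,(1+\log(\delta/\Delta))\Delta^{-2}$ outside $\Sigma$.*

*(b) $|H_T(c)|\le C_2e^{-T_1}\big(1+\delta|Y_{\zeta_0}'(\theta')|+\delta|Y_{\zeta_0}'(\theta'')|\big)$, where $C_2$ does not depend on $T_1$ or $c$.*

*(c) The measure of $\{c:|H_T(c)|<\varepsilon\}$ tends to zero with $\varepsilon$, uniformly in $T$ and $T_1$.*

*Proof.* Call $k$ *close* if $d_k\le\delta^{1/2}$. For close $k$ and $1\le|i|\le M$, condition (3) gives
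$$g(\theta+(k+i)\omega)=g(i\omega)\big(1+O(M^2\delta^{1/2})\big).$$
Consider the orbit that defines $\varphi_M(\theta+j\omega)$. Since $\tanh r\ge r/(1+r)$, we have $1/r_{l+1}\le e^{-\ell_l}(1+1/r_l)$. Iterating this and using Lemma 3(a) gives $1/r_k\le C\sum_{i\ge0}(1+i)^2e^{-\kappa i}\le C$. Hence $r_{k+1}\asymp d_k$, and Lemma 3(b) gives
$$P_{k,j}\asymp d_ke^{\pi_{j-k}},\qquad w_{k,j}\le C\exp(-|\pi_{j-k}+\log d_k|). \tag{C4}$$
With (C3), this yields for close $k$
$$\sum_jw_{k,j}\le C\big(1+|\log(d_k/\delta)|\big). \tag{C5}$$
For every other $k$ the sum is at most $2\sigma M$.

(a) We have $|\ell_k'|\le C/d_k$ and $|\ell_k''|\le C/d_k^2$. Among $M$ consecutive indices, at most one has $d_k<\gamma_0/(2M^2)$. The chain rule and Lemma 3(b) then give
$$\Big|\frac{d^2}{d\theta^2}\varphi_M(\theta+j\omega)\Big|\le C\sum_{k,k'}\frac{\min(w_{k,j},w_{k',j})}{d_kd_{k'}}\le C\sum_k\frac{w_{k,j}}{d_k}\Big(\frac1{d_k}+M^3\Big).$$
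Sum this over $j$. The signs in $L^j$ are locally constant outside $\Sigma$.

By (C1), the $i$th smallest of the $d_k$ is at least $(i-1)\delta/C$. The indices that are not close therefore contribute $O(M^4\delta^{-3/2})$. By (C5), the close indices other than the nearest contribute at most $C\delta^{-2}\sum_ii^{-2}(1+\log i)$. The nearest index contributes at most the bound stated in (a).

(b) On $[\theta',\theta'']$ write $Y_{\zeta_0}'=\mathcal A+\mathcal B$, where $\mathcal A$ collects the terms containing $\ell_0'$. Then $\mathcal A(\theta')=\ell_0'(\theta')H_T(c)$, and $\ell_0'(\theta')\ge1/(2\theta')$. By (C5), $|\mathcal A(\theta'')|\le C/\delta$.

In $\mathcal B'$, the terms that do not involve the index $0$ total $O(\delta^{-2})$, as in (a). The mixed terms total $O(M^4/\theta')=o(\delta^{-2})$. Hence $|\mathcal B(\theta')|\le|Y_{\zeta_0}'(\theta'')|+C/\delta$, which proves (b).

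(c) Let $n=n(T+T_1)$. By (C4), and by (C3) at $T+T_1$,
$$w_{0,j}(\theta')\le Ce^{-\kappa|j-n|/2}.$$
Along the orbit ending at time $n$ we have $P_{0,n}\asymp1$, and $r_i\le P_{0,i}\le Ce^{-\kappa(n-i)/2}$ for $1\le i\le n$. Both $\rho(r)$ and $\tanh r/r$ are at least $e^{-Cr^2}$ on $(0,2\sigma]$. So (5) gives $w_{0,n}\ge1/C$.

The functions $e^{-inc}H_T(c)$ therefore lie in a compact family of nonzero analytic functions on a fixed strip. Each member of the family has finitely many real zeros modulo $2\pi$. Compactness gives (c). ∎

## Appendix D: Excitation of the growing mode

We prove Proposition 5. Suppose that $E$ has measure $|E|>0$. The idea is that Lemma 4 then forces smoothed sums of $\varphi$ to vanish at suitable scales, whereas Lemma 8 shows that the dips prevent this.

**1. Choice of $c$ and of the scales.** Let $\nu=\lambda/2$. For $c$ as in Proposition 2, put $N(h)=\sup|\mathcal D(\mathbf 1_J)|$, the supremum being over intervals of length at most $h$. Then $h/C\le N(h)\le Ch^\nu$ and $N(h/e)\ge N(h)/3$. Consider the condition
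$$N(e^{-i}\delta)\le e^{-\nu i/2}N(\delta)\quad\text{for all integers }i\ge0. \tag{D1}$$
It holds on a set of $T$ of lower density at least $d_*=\nu/(2\log3)$, by the argument of Pliss [16]. Indeed,
$$\max_{T'\ge T}\big[\log N(e^{-T'})+\nu T'/2\big]$$
is at most $C-\nu T/2$. It decreases only at those $T$ which satisfy (D1), and by at most $\log3$ each time.

Let $\mu$ be the spectral measure of $\varphi$ for $L$ on $[-\pi,\pi)$, and put $\tilde\mu(r)=\mu([-r,r])+r^2$. For an integer $p\ge2$, consider
$$\tilde\mu(e^i\delta)\le e^{pi}\tilde\mu(\delta)\quad\text{for }0\le i\le T+2. \tag{D2}$$
The increments of $-\log\tilde\mu(e^{-T})$ are nonnegative, and their sum up to $T_0$ is at most $2T_0+C$. A $T$ violating (D2) ends a block on which the increments average more than $p$. Selecting disjoint blocks from the right shows that such $T$ have upper density at most $2/p$.

Next consider
$$c+2\pi k\omega\in E\quad\text{whenever }|k|\le\Omega/\delta\text{ and }\|k\omega\|\le\Omega\delta. \tag{D3}$$
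For fixed $\Omega$ and good $T$, the number of such $k$ is bounded, by (C1). Translations are continuous in $L^1$, so the measure of the $c\in E$ violating (D3) tends to zero along good $T$. This remains true if $\Omega=\Omega_T$ tends to infinity slowly enough.

We choose the constants in the following order:

1. $\gamma$, so that the $T$ that are not good have upper density at most $d_*/8$;
2. $p$, so that $2/p\le d_*/4$;
3. $\varepsilon$, so that the set in Lemma 8(c) has measure at most $d_*|E|/8$;
4. $T_1$, so that $e^{-T_1}<c_1$ and $C_2e^{-T_1}<\varepsilon/2$.

Consider the proportion of $T\le T_0$ for which $T$ and $T+T_1$ are good, but either (D3) fails or $|H_T(c)|<\varepsilon$. Its mean over $c\in E$ is at most $d_*/8+o(1)$. By Fatou's lemma, its lower limit is at most $d_*/4$ on a subset of $E$ of positive measure.

Fix $c$ in this subset for which Proposition 2 holds. The excluded densities total at most $3d_*/4$. Hence there are infinitely many $T$ such that $T$ and $T+T_1$ are good, (D1)–(D3) hold, and
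$$|H_T(c)|\ge\varepsilon. \tag{D4}$$
All limits below are taken along these $T$.

**2. Size of the smoothed sums.** Put $b^2=1+\delta^{-2}\mu([-\delta,\delta])$. For $\zeta$ supported in $[-2,2]$ and $|t|\le\pi$, summation by parts gives
$$\Big|\sum_j\zeta(j\delta)e^{ijt}\Big|\le C\delta^{-1}\|\zeta\|_{C^p}(1+|t|/\delta)^{-p}.$$
By the spectral theorem and (D2), $\|Y_\zeta\|_2\le Cb\|\zeta\|_{C^p}$.

Now let $\operatorname{supp}\zeta\subset[-1,1]$, and put $Y^*=\sup_{0\le t\le1}|Y_{\zeta(\cdot+t)}|$. Integrating the derivative in $t$ gives $\|Y^*\|_2\le Cb\|\zeta\|_{C^{p+1}}$. Shifting the summation index shows that
$$|Y_\zeta(\theta)|\le Y^*(\theta+i\omega)\quad\text{for }0\le i\le1/\delta .$$
For an interval $J$ of length $\delta$, the translates $J+i\omega$ overlap boundedly, by (C1). So the mean square of $Y_\zeta$ on every such $J$ is at most $Cb^2\|\zeta\|^2_{C^{p+1}}$.

Combined with Lemma 8(a), this bounds $Y_\zeta$ and $\delta Y_\zeta'$ on the set where $\Delta\ge\delta/C$. Integrating Lemma 8(a) twice towards $\Sigma$, we obtain
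$$|Y_\zeta|+\Delta|Y_\zeta'|+\Delta^2|Y_\zeta''|\le Cb\|\zeta\|_{C^{p+1}}\big(1+\log(\delta/\Delta)\big)^2. \tag{D5}$$

**3. The functional nearly annihilates these sums.** For Schwartz functions $\xi,\zeta$ and a point $\theta_*$, put
$$\xi_*(\theta)=\sum_{l\in\mathbb Z}\xi\Big(\frac{\theta-\theta_*+l}\delta\Big),\qquad P(\theta)=\sum_j\zeta(j\delta)\,\xi_*(\theta-j\omega).$$
Invariance of $\mathcal D$ gives $\mathcal D(\varphi_MP)=\mathcal D(\xi_*Y_\zeta)$. We claim that
$$|\mathcal D(\xi_*Y_\zeta)|\le CbN(\delta)\,\|\xi\|_*\|\zeta\|_*,\qquad\|\xi\|_*=\max_{l\le p+1}\sup_t(1+t^2)|\xi^{(l)}(t)|. \tag{D6}$$

By partitions of unity, it suffices to bound the left side by $CbN(\delta)\|\xi\|_{C^1}\|\zeta\|_{C^{p+1}}$ when $\xi$ and $\zeta$ are supported in unit intervals. Shifting $j$ only changes $\theta_*$, so we may assume $\operatorname{supp}\zeta\subset[-1,1]$.

Split the support of $\xi_*$ into intervals on which $\Delta\asymp e^{-i}\delta$, with boundedly many intervals for each $i\ge0$. On any interval $J$,
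$$\Big|\int_Jf\,d\Psi\Big|\le N(|J|)\big(\sup_J|f|+\operatorname{Var}_Jf\big).$$
By (D1) and (D5), the total is at most a constant times
$$bN(\delta)\|\xi\|_{C^1}\|\zeta\|_{C^{p+1}}\sum_{i\ge0}(1+i)^2e^{-\nu i/2}.$$
This proves (D6).

Poisson summation gives
$$\hat P(k)=e^{-2\pi ik\theta_*}\,\hat\xi(k\delta)\sum_l\hat\zeta\big((k\omega+l)/\delta\big).$$
Suppose that $\hat\xi$ and $\hat\zeta$ have compact support. For large $T$, $P$ is then a trigonometric polynomial containing only the frequencies in (D3). By Lemma 4, $\mathcal D(\varphi P)=0$. Since $\|P\|_{BV}=O(1/\delta)$, estimate (7) gives $\mathcal D(\varphi_MP)=O(\delta^9)=o(N(\delta))$.

Functions with compactly supported Fourier transform are dense for $\|\cdot\|_*$. Hence (D6) implies, for all fixed Schwartz $\xi$ and $\zeta$,
$$\sup_{\theta_*}|\mathcal D(\xi_*Y_\zeta)|=o\big(bN(\delta)\big). \tag{D7}$$

**4. The functional is nowhere locally trivial.** For each $R\ge1$, every interval $J'$ of length $\delta/R$ satisfies
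$$\operatorname{osc}_{J'}\Psi\ge N(\delta)/C(R). \tag{D8}$$

To prove this, let $q$ be the first convergent denominator of $\omega$ exceeding $12R/\delta$. Applying (C1) to the preceding denominator gives $q\le C(R)/\delta$. Orbit segments of length $q$ are $2/q$-dense. Hence every interval $J$ of length at most $\delta/(3R)$ has a translate $J+j\omega\subset J'$ with $0\le j\le C(R)/\delta$.

The function $L^{-j}\mathbf 1_J$ is a step function of modulus one on $J+j\omega$. By (C1) it has at most $C(R)$ jumps. By invariance, $|\mathcal D(\mathbf 1_J)|\le C(R)\operatorname{osc}_{J'}\Psi$. Subdividing an interval that realizes $N(\delta)$ into such intervals $J$ proves (D8).

**5. The contradiction.** Let $Y=Y_{\zeta_0}$, and take any points $\theta_T$. Rescale by setting
$$y_T(t)=\frac{Y(\theta_T+\delta t)}b,\qquad\psi_T(t)=\frac{\Psi(\theta_T+\delta t)-\Psi(\theta_T)}{N(\delta)} .$$
We pass to a subsequence along which three things happen. By (D1), $\psi_T$ converges locally uniformly to a function $\psi$, which by (D8) is constant on no interval. The rescaled sets $\Sigma$ converge to a discrete set. By (D5), $y_T$ converges locally in $C^1$, outside that set, to a function $y$.

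By (D7), $\int\xi y\,d\psi=0$ for every smooth $\xi$ with compact support outside the discrete set. By approximation the same holds for $\xi$ of class $C^1$. If $y$ were nonzero on an interval, replacing $\xi$ by $\xi/y$ would make $\psi$ constant there. Thus $y=0$.

The points $\theta_T$ were arbitrary. So, for every fixed $h>0$,
$$\sup_{\Delta\ge h\delta}\big(|Y|+\delta|Y'|\big)=o(b). \tag{D9}$$
By (D5), the set $\{\Delta<h\delta\}$ contributes at most $Cb^2\int_0^h(1+|\log t|)^4dt$ to $\|Y\|_2^2$. Letting $h\to0$ gives $\|Y\|_2=o(b)$.

On the other hand, $|\sum_j\zeta_0(j\delta)e^{ijt}|\ge1/(C\delta)$ for $|t|\le\delta$. The spectral theorem then gives $b^2-1\le C\|Y\|_2^2+o(1)$. Hence $b\to1$.

Now (D9) shows that $\delta Y'(\theta')\to0$ and $\delta Y'(\theta'')\to0$. By Lemma 8(b), $|H_T(c)|\le\varepsilon/2+o(1)$. This contradicts (D4), and so $|E|=0$. ∎

## References

[1] G. A. Gottwald and I. Melbourne, Proc. R. Soc. London A **460**, 603 (2004); SIAM J. Appl. Dyn. Syst. **8**, 129 (2009).

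[2] G. A. Gottwald and I. Melbourne, Nonlinearity **22**, 1367 (2009).

[3] C. Grebogi, E. Ott, S. Pelikan, and J. A. Yorke, Physica D **13**, 261 (1984).

[4] G. Keller, Fund. Math. **151**, 139 (1996).

[5] A. Pikovsky and U. Feudel, J. Phys. A **27**, 5209 (1994).

[6] U. Feudel, A. Pikovsky, and A. Politi, J. Phys. A **29**, 5297 (1996).

[7] J. H. P. Dawes and M. C. Freeland, *The '0–1 test for chaos' and strange nonchaotic attractors*, preprint (2008).

[8] R. Gopal, A. Venkatesan, and M. Lakshmanan, *Applicability of 0-1 test for strange nonchaotic attractors*, arXiv:1303.0169.

[9] A. I. Bufetov and B. Solomyak, *A spectral cocycle for substitution systems and translation flows*, arXiv:1802.04783.

[10] G. Forni, *Twisted translation flows and effective weak mixing*, arXiv:1908.11040.

[11] H. Rajabzadeh and P. Safaee, *Nondegeneracy of the spectrum of the twisted cocycle for interval exchange transformations*, arXiv:2309.05175.

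[12] H. Rajabzadeh and P. Safaee, *Twisted cocycle for interval exchange transformations: Invariant structures and Lyapunov spectrum*, arXiv:2501.16824.

[13] M. Kontsevich and A. Zorich, *Lyapunov exponents and Hodge theory*, arXiv:hep-th/9701164; G. Forni, Ann. of Math. **155**, 1 (2002).

[14] A. Eskin, M. Kontsevich, and A. Zorich, Publ. Math. IHÉS **120**, 207 (2014).

[15] A. Zorich, Ergodic Theory Dynam. Systems **17**, 1477 (1997); A. I. Bufetov, Ann. of Math. **179**, 431 (2014).

[16] V. A. Pliss, Differ. Uravn. **8**, 268 (1972).
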